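# Filling Manifolds with Cells of a Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a compact space $C$, it is an old problem to decide whether euclidean space has an upper semicontinuous decomposition all of whose elements are copies of $C$. Work of J. H. Roberts and S. L. Jones shows that $C$ cannot be an arc, and Jones excluded every cell of positive dimension when the decomposition is required to be continuous. We show that upper semicontinuous decompositions into $k$-cells do exist, in $\mathbb R^n$ and in every closed PL $n$-manifold, whenever $2\le k\le n-1$. This answers a question in R. J. Daverman's problem list, and for $\mathbb R^n$ the range of $k$ is exact. In particular, $3$-space can be filled with closed discs. When $n\ge5$ the decompositions can be made shrinkable, so that the identity is a uniform limit of maps all of whose point-inverses are $k$-cells.

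## 1. Introduction

**Filling Theorem.** *Let $M$ be a closed PL $n$-manifold, let $2\le k\le n-1$, and let $\eta>0$. Then $M$ has an upper semicontinuous decomposition each element of which is a $k$-cell of diameter $<\eta$.*

*If $n\ge5$, the decomposition can be chosen to be shrinkable. In that case there is a map $f:M\to M$, moving points less than $\eta$, such that $f^{-1}(y)$ is a $k$-cell for every $y\in M$.*

**Corollary.** *For $k\ge1$, the space $\mathbb R^n$ has an upper semicontinuous decomposition into $k$-cells if and only if $2\le k\le n-1$. For such $k$, and $n\ge5$, there is a proper map $\mathbb R^n\to\mathbb R^n$ all of whose point-inverses are $k$-cells.*

**Notes.**

(1) Roberts [Ro] proved in 1936 that no upper semicontinuous collection of arcs fills the plane, and Jones [Jo1] extended this to $\mathbb R^n$. Daverman's list [Da2] asks whether $\mathbb R^n$ can be decomposed into $k$-cells with $k>0$, or into copies of any one nondegenerate compact absolute retract. The Corollary answers both questions. Its "only if" half is Jones' theorem together with a standard remark, and the existence half is what is new.

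(2) The decompositions of $\mathbb R^n$ cannot be continuous. Jones [Jo2] showed that a continuous decomposition of $\mathbb R^n$ into points and $k$-cells consists of points only. Walsh and Wilson [WW] extended this to points, $r$-cells and $s$-cells with $r+s\ge n$.

(3) A $k$-cell is any space homeomorphic to the closed ball $B^k$. We do not claim that the cells are tame, and for $n=3,4$ we do not identify the quotient space.

(4) Here is the idea. A family of parallel $k$-cells has only $n-k$ parameters, while the quotient must have dimension $n$. We gain dimension by joining finitely many parallel cells with bands, much as a Cantor set is glued up to form a cube. For $k\ge2$ the result of such a joining is again a $k$-cell. The joining has to be repeated at every scale, and an element which took part in it infinitely often could be pinched in the limit. A system of labels, kept in general position, allows at most $n+1$ joinings to persist in any one element.

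The construction is a defining-sequence argument of the kind surveyed in [Da1], and it needs only elementary PL topology [RS]. Shrinkability is deduced in §4 from Edwards' Approximation Theorem [Ed].

## 2. Obtaining a decomposition from a sequence of layouts

Fix $M$, a metric $d$ on $M$, and $k$ with $2\le k\le n-1$. In this section we describe the finite stages of the construction and identify their limit.

A PL $k$-ball $S\subset M$ is *flat* if the inclusion of $S=S\times0$ extends to an open PL embedding $S^+\times\mathbb R^{n-k}\to M$, where $S^+$ is $S$ with an open collar attached.

A *sheet* is a flat PL $k$-ball divided into finitely many PL $k$-balls, called *pieces*. Two pieces are either disjoint or meet in a $(k-1)$-ball in the boundary of each, and the graph recording which pairs meet is a tree. One piece is designated the *top*. The tree is directed downward from the top, so we may speak of the *children* of a piece.

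The pieces of any subtree form a PL $k$-ball. Since $k\ge2$, each piece contains a point of $\partial S$ lying on no other piece.

We shall construct finite sets of sheets $\mathcal S_1,\mathcal S_2,\dots$. A *box of length $j$* is a product $A_1\times\dots\times A_j$ of nonempty subsets $A_i\subset\mathcal S_i$. A factor is *multiple* if it has more than one element.

A **layout of level $j$** is a finite set $\mathcal S_j$ of disjoint sheets, with union $D_j$, together with two items for each piece $P$. The first is a box $A(P)=A_1(P)\times\dots\times A_j(P)$. The second is an open set $R(P)\supset P$, the *room* of $P$, whose closure is written $\overline R(P)$. We require:

* **(L1)** $A_j(P)$ consists of the sheet containing $P$. If $P$ has children, their boxes partition $A(P)$. Otherwise $A(P)$ has one element.
* **(L2)** At most $n+1$ factors of $A(P)$ are multiple.
* **(L3)** The rooms cover $M$, and each $R(P)-D_j$ is connected. Disjoint pieces of one sheet have disjoint closed rooms.
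* **(L4)** If $\overline R(P_1)\cap\dots\cap\overline R(P_m)\ne\emptyset$, then $A_i(P_1)\cap\dots\cap A_i(P_m)\neq\emptyset$ for every $i<j$.

An *address of level $j$* is an element $a=(a_1,\dots,a_j)$ of one of these boxes. By (L1), the pieces whose boxes contain $a$ form a downward path in the sheet $a_j$, from the top to a piece without children. We call this path the *strand* $L(a)$.

**Refinement Lemma.** *Given a layout of level $j$ and $\epsilon>0$, there is a layout of level $j+1$ each of whose sheets $S'$ has the following form. Write the box of the top of $S'$ as $b\times\{S'\}$, where $b=b_1\times\dots\times b_j$.*

*(a) Each $S\in b_j$ has a distinguished piece, the **entry**, whose box contains $b_1\times\dots\times b_{j-1}\times\{S\}$. Consider the pieces $Q$ of $S$, at or below the entry, with $A(Q)\cap b\neq\emptyset$. There is a PL embedding $\varphi_{S,S'}$ of their union into $S'$ which moves points less than $\epsilon$. It takes each such $Q$ onto a piece of $S'$, the **copy** of $Q$, with box $(A(Q)\cap b)\times\{S'\}$.*

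*(b) Call the pieces of $S'$ which are not copies **new**. For $a\in b$, the strand $L(a,S')$ begins with a path of new pieces, possibly empty, which depends only on $a_j$. It continues, in order, with the copies of the pieces of $L(a)$ from the entry downward.*

*(c) The closed room of a copy of $Q$ lies in $R(Q)$ and in the $\epsilon$-neighborhood of $Q$. The closed room of a new piece of $L(a,S')$ has diameter $<\epsilon$ and lies in the room of the entry of $a_j$.*

**Addendum.** *If $n\ge4$ and $K\subset M-D_j$ is a compact polyhedron of dimension $\le2$, we can arrange that each closed room of level $j+1$ which meets $K$ belongs to a piece which is both new and a top.*

These are proved in §3. Assuming them, start with any layout of level $1$ and refine it repeatedly, using a number $\epsilon_j$ to pass from level $j$ to level $j+1$. We take $\epsilon_j\le\epsilon_{j-1}/2$, and so small that

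$$d(x,y)\ge 1/j\quad\Longrightarrow\quad d(\theta x,\theta y)>4\epsilon_j \tag{2.1}$$

for every composite $\theta$ of maps $\varphi_{S,S'}$ which ends at level $j$. This is possible because there are finitely many such composites, each an embedding of a compact set.

By (a), deleting the last entry of an address gives an address. There is also a *projection* of strands
$$p:L(a,S')\to L(a),$$
which sends a copy to its original and a new piece to the entry. It is weakly order-preserving, and by (c),

$$\overline R(P')\subset R(p(P')). \tag{2.2}$$

A *thread* is a sequence $c=(c_1,c_2,\dots)$ all of whose initial segments are addresses. The threads form a closed subset $\Theta$ of the compact $0$-dimensional space $\prod_j\mathcal S_j$. Write $L_j(c)=L(c_1,\dots,c_j)$, and put

$$E(c)=\bigcap_j\ \bigcup_{P\in L_j(c)}\overline R(P).$$

By (2.2), this is a decreasing intersection of nonempty compact sets. If $x\in E(c)$, then (2.2) and König's lemma provide pieces $Q_j$ with

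$$Q_j\in L_j(c),\qquad p(Q_{j+1})=Q_j,\qquad x\in\overline R(Q_j)\qquad(j\ge1). \tag{2.3}$$

Call two threads *equivalent* if they differ in only finitely many places. For an equivalence class $\mathcal C$, put $G(\mathcal C)=\bigcup_{c\in\mathcal C}E(c)$.

**Limit Theorem.** *The sets $G(\mathcal C)$ form an upper semicontinuous decomposition of $M$, and each is a $k$-cell.*

***Proof.*** **Step I. The sets $G(\mathcal C)$ form an upper semicontinuous decomposition.**

For each class $\mathcal C$ we claim:

$$\text{there are at most $n+1$ indices at which the members of $\mathcal C$ do not all agree.} \tag{2.4}$$

Otherwise finitely many members would exhibit $n+2$ such indices. For large $j$ these members have the same $j$th sheet. The box of its top contains all their initial segments, contrary to (L2). In particular, $\mathcal C$ is finite.

The sets $E(c)$ cover $M$. Indeed, given $x$, consider the addresses $a$ such that $x$ lies in a closed room along $L(a)$. At each level these form a finite nonempty set. By (2.2), an initial segment of such an address is again one. König's lemma gives a thread $c$ with $x\in E(c)$.

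Now suppose $x\in E(c)\cap E(c')$. For any $j$, choose $P\in L_j(c)$ and $P'\in L_j(c')$ whose closed rooms contain $x$. If $i<j$ and $c_i\ne c_i'$, then by (L4) at least one of $A_i(P)$ and $A_i(P')$ is multiple. By (L2) there are at most $2n+2$ such $i$. Since $j$ was arbitrary, $c$ and $c'$ are equivalent. So the sets $G(\mathcal C)$ partition $M$.

Finally, the set $\{(c,x):x\in E(c)\}$ is closed in $\Theta\times M$. By (2.4), two threads are equivalent exactly when they differ in at most $n+1$ places, and this is a closed condition. By compactness, the relation of lying in a common $G(\mathcal C)$ is closed in $M\times M$. This is upper semicontinuity.

**Step II. The lasting part of a sheet.**

Fix a class $\mathcal C$. By (2.4) there is a $J$ such that, for each $j\ge J$, all members of $\mathcal C$ have the same $j$th sheet $S_j$. For the rest of the proof $j\ge J$, and we write $\varphi_j=\varphi_{S_j,S_{j+1}}$.

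Call a piece of $S_j$ *lasting* if it lies in the domain of $\varphi_l\cdots\varphi_j$ for every $l\ge j$. Each of these domains is the union of a subtree, and each contains the last piece of $L_j(c)$ for $c\in\mathcal C$. So the lasting pieces form a nonempty subtree. Its union is a PL $k$-ball $\Delta_j$. We need two observations.

(i) *If $P$ is lasting, there is a thread $c\in\mathcal C$ whose strands contain $P$ and all its successive copies.*

The copy of $P$ at level $l$ has a box of the form $A^l\times\{S_{j+1}\}\times\dots\times\{S_l\}$, where the sets $A^l$ are finite, nonempty and decreasing. Choose $a\in\bigcap_l A^l$, and take $c=(a,S_{j+1},S_{j+2},\dots)$.

(ii) *If $c\in\mathcal C$, the pieces $Q_j$ of (2.3) are lasting.*

The piece $Q_l$ is in the image of $p$, so it lies at or below the entry. Hence each piece of $L_l(c)$ at or below $Q_l$ has a copy, and this copy lies at or below $Q_{l+1}$ in $L_{l+1}(c)$. Now use induction on $l$.

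By (i) and (b), a lasting piece of $S_{j+1}$ is either the $\varphi_j$-copy of a lasting piece, or lies on the one path of new pieces which leads to the copy of the entry of $S_j$. Since $\Delta_{j+1}$ is connected, there are just two possibilities:

* $\Delta_{j+1}=\varphi_j(\Delta_j)$.
* The entry is the highest piece of $\Delta_j$, and $\Delta_{j+1}$ is $\varphi_j(\Delta_j)$ with a chain of new pieces attached to the copy of that piece.

Let $\Delta$ be the direct limit of the $\Delta_j$ under the maps $\varphi_j$. Thus $\Delta$ is $\Delta_J$ with a finite or infinite chain of PL $k$-balls attached. Each ball of the chain meets the union of what precedes it in a boundary $(k-1)$-ball, and these $(k-1)$-balls are disjoint.

If the chain is finite, $\Delta$ is a $k$-cell. If it is infinite, then $\Delta\approx B^{k-1}\times[0,\infty)$. This is because a PL $k$-ball with two disjoint boundary $(k-1)$-balls is homeomorphic to $B^{k-1}\times[0,1]$ with its two ends. In this case the one-point compactification of $\Delta$ is a $k$-cell.

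**Step III. Identifying $G(\mathcal C)$.**

On $\Delta_j$ the maps $\varphi_l\cdots\varphi_j$ converge uniformly to a map which moves points at most $2\epsilon_j$. By (2.1) this map is injective. These maps combine to a continuous injection $\psi:\Delta\to M$. By (2.2),

$$\psi(P)\subset\overline R(P)\quad\text{for every lasting piece }P. \tag{2.5}$$

We claim that $G(\mathcal C)$ is the closure of $\psi(\Delta)$. By (i), and by (2.5) applied to the successive copies of $P$, we have $\psi(P)\subset E(c)$ for some $c\in\mathcal C$. Since $G(\mathcal C)$ is closed, this gives one inclusion.

Conversely, let $x\in E(c)$ with $c\in\mathcal C$, and take pieces $Q_j$ as in (2.3). They are lasting by (ii). Whether $Q_{j+1}$ is new or a copy, (a) and (c) give $d(x,Q_{j+1})\le2\epsilon_j$. Hence $d(x,\psi(Q_{j+1}))\to0$, which proves the claim.

If the chain of Step II is finite, we are done. Otherwise there are infinitely many $j$ for which the highest piece $T_j$ of $\Delta_j$ is new. Fix such a $j$. By Step II, every piece attached at a later level projects to $T_j$. So its $\psi$-image lies in $\overline R(T_j)$, a set of diameter $<\epsilon_{j-1}$. It follows that the images of the balls of the chain converge to a single point $z$, which lies in all these sets $\overline R(T_j)$.

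Any given piece of $\Delta$ is represented, for large $j$, by a piece of $S_j$ disjoint from $T_j$. By (L3) and (2.5), its $\psi$-image misses $\overline R(T_j)$. Hence $z\notin\psi(\Delta)$. So $\psi$ extends to a homeomorphism from the one-point compactification of $\Delta$ onto $G(\mathcal C)$. $\blacksquare$

## 3. Refining a layout

Here we prove the Refinement Lemma and its Addendum. Write $D=D_j$.

We cover $M-D$ by small patches, and join each patch by arcs to the sheets in whose rooms it lies. The sheets and arcs are then thickened to a $k$-manifold with a product neighborhood. The sheets of level $j+1$ are parallel copies of balls in this $k$-manifold.

**Step I. Patches and their boxes.**

For $i<j$ and $\lambda\in\mathcal S_i$, consider the open set
$$M-\bigcup\{\overline R(P):\lambda\notin A_i(P)\}.$$
For fixed $i$ these sets cover $M$, by (L4). Let $\{g_{i,\lambda}\}_\lambda$ be a PL partition of unity subordinate to this cover. Choose constants $u_{i,\lambda}$ of absolute value less than $1/(2|\mathcal S_i|)$, and put
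$$F_{i,\lambda}=\{x: g_{i,\lambda}(x)+u_{i,\lambda}\ge g_{i,\mu}(x)+u_{i,\mu}\ \text{ for all }\mu\in\mathcal S_i\}.$$
For each $i$ these closed sets cover $M$, and $g_{i,\lambda}>0$ on $F_{i,\lambda}$. Therefore

$$F_{i,\lambda}\cap R(P)\ne\emptyset\quad\Longrightarrow\quad\lambda\in A_i(P). \tag{3.1}$$

Any $n+1$ differences $g_{i,\lambda}-g_{i,\mu}$, with distinct indices $i$ and with $\lambda\ne\mu$, define a PL map $M\to\mathbb R^{n+1}$. Its image has measure zero. So for almost every choice of the constants,

$$\text{each point lies in two or more of the sets $F_{i,\lambda}$ for at most $n$ values of $i$.} \tag{3.2}$$

Fix such a choice.

By flatness, every point of $M$ has arbitrarily small open neighborhoods $N$ such that $N-D$ has at most two components. We use this twice.

First, there are open sets $U(P)$ covering $M$, with
$$P\subset U(P)\subset\overline{U(P)}\subset R(P)\qquad\text{and}\qquad U(P)-D\ \text{ connected}.$$
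To find them, shrink the cover by rooms to a cover by compact sets containing the pieces. Cover each compact set by finitely many neighborhoods $N$ with closures in $R(P)$. Then join the components of the sets $N-D$ by thin neighborhoods of arcs in the connected set $R(P)-D$.

Second, cover $M$ by finitely many very small neighborhoods $N$, and call the components $\omega$ of the sets $N-D$ *patches*. By Lebesgue's lemma we may assume that:

* each patch has diameter $<\epsilon$;
* a patch which meets $U(P)$ lies in $R(P)$;
* the sets $F_{i,\lambda}$ which meet a given patch have a common point.

Give the patch $\omega$ the box $b(\omega)$ of length $j$ with factors
$$b_i(\omega)=\{\lambda:F_{i,\lambda}\cap\omega\ne\emptyset\}\quad(i<j),$$
$$b_j(\omega)=\{S:\omega\cap U(P)\ne\emptyset\text{ for some piece $P$ of }S\}.$$
By (3.2), at most $n+1$ of these factors are multiple.

For each $S\in b_j(\omega)$, choose a piece $P(\omega,S)$ of $S$ such that $\omega$ meets $U(P(\omega,S))$. By (3.1),

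$$b(\omega)\cap A(P(\omega,S))=b_1(\omega)\times\dots\times b_{j-1}(\omega)\times\{S\}. \tag{3.3}$$

**Step II. Joining the patches to the sheets.**

In each patch $\omega$ choose a PL *star* $H_\omega$, that is, a cone on a finite set. It is to have one endpoint in $\omega\cap U(P(\omega,S))$ for each $S\in b_j(\omega)$.

From that endpoint run a PL arc through $U(P(\omega,S))-D$ to a point of $\partial S$ which lies on $P(\omega,S)$ and on no other piece. Let the arc arrive along a collar line of $S^+\times0$. Since $n\ge3$, general position makes the stars with their arcs into disjoint embedded trees. Let $\Gamma$ be the union of $D$ and these trees.

**Lemma.** *There are a PL $k$-manifold $\Lambda$ without boundary and an open PL embedding $\Lambda\times\mathbb R^{n-k}\to M$ such that $\Gamma\subset\Lambda\times0$.*

***Proof.*** Surround the sheets and the centers of the stars by disjoint $n$-balls of the form $B^k\times B^{n-k}$, each meeting $\Gamma$ only within $B^k\times0$. For a sheet this is possible by flatness. For a center it is possible because $k\ge2$, so any finite subset of the link can be moved into a standard $(k-1)$-sphere.

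What remains of $\Gamma$ is a finite set of disjoint arcs. Their regular neighborhoods are $1$-handles $[0,1]\times B^{n-1}$, with the arcs as cores. After shrinking the factors $B^{n-k}$, we can take the feet of these handles to be products $B^{k-1}\times B^{n-k}\subset\partial B^k\times B^{n-k}$.

The two feet of a handle give two product coordinate systems on $B^{n-1}$. After reflecting $B^{k-1}$ in one of them if necessary, they have the same orientation. They are then PL isotopic keeping the origin fixed, and the isotopy extends the product structure across the handle. The interior of the union of the balls and handles is the required product. $\blacksquare$

We identify $\Lambda\times\mathbb R^{n-k}$ with its image, and $\Lambda$ with $\Lambda\times0$.

Subdivide each arc from a star to a sheet into *segments* of diameter $<\epsilon$. The *parts* of $\Gamma$ are the stars, the segments, and the pieces of level $j$.

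Direct each arc from its star toward its sheet, and each sheet downward. Write $Y\to Y'$ if the part $Y'$ comes immediately after the part $Y$. Two distinct parts meet exactly when they are related by an arrow.

A part $Y$ other than a star has a *home* $P(Y)$. This is $Y$ itself if $Y$ is a piece, and the piece at which its arc ends if $Y$ is a segment. For such parts put $b(Y)=A(P(Y))$, and for stars put $b(H_\omega)=b(\omega)$. Then

$$b(Y)\supset b(Y')\quad\text{if $Y\to Y'$ and $Y$ is not a star.} \tag{3.4}$$

**Step III. Three kinds of open sets.**

Choose an open neighborhood $N(Y)\subset M$ of each part, inside its $\epsilon$-neighborhood, so that:

* disjoint parts have disjoint neighborhoods;
* $N(H_\omega)\subset\omega$, and $N(Y)\subset U(P(Y))$ for every other part;
* $N(Y)$ has diameter $<\epsilon$ if $Y$ is a segment.

The following choices are made in the order given.

*Wide sets.* For each arrow $Y\to Y'$, transfer a small regular neighborhood of $Y\cap Y'$ in $Y'$ from $Y'$ to $Y$. This gives a cover of $\Gamma$ by compact connected sets, one for each part. Let $W_Y$ be a small, connected, relatively compact open neighborhood in $\Lambda$ of the set corresponding to $Y$. Then $W_Y$ meets $Y$ and is not contained in $\Gamma$. We can arrange that

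$$\overline W_Y\cap Y'\neq\emptyset\quad\Longrightarrow\quad Y=Y'\ \text{ or }\ Y\to Y',$$

and that $\overline W_Y\times\overline B\subset N(Y)$ for some open ball $B$ about $0$ in $\mathbb R^{n-k}$. The sets $W_Y\times B$ are the *wide sets*. They cover $\Gamma$.

*Outer sets.* Each set $\omega-\Gamma$ is connected, since it is obtained from $\omega$ by deleting a closed set of dimension at most $1$, and $n\ge3$. These sets cover the compact complement of the wide sets. So there are connected open sets $O_\omega$, with $\overline O_\omega\subset\omega-\Gamma$, which together with the wide sets cover $M$. Take $O_\omega$ large enough to meet $W_{H_\omega}\times B$. These are the *outer sets*.

*Thin sets.* Choose a connected, relatively compact open neighborhood $V_Y$ of each part $Y$ in $\Lambda$, and an open ball $B_0\subset B$ about $0$. Take them so small that $\overline V_Y\times\overline B_0$ lies in $N(Y)$ and misses every $\overline O_\omega$, and that

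$$\overline W_{Y}\cap\overline V_{Y'}\neq\emptyset\quad\Longrightarrow\quad Y=Y'\ \text{ or }\ Y\to Y'. \tag{3.5}$$

Require also that $x\times B_0$ have diameter $<\epsilon$ for each $x\in D$. For each part $Z$ choose an open ball $B_Z\subset B_0$, with center $t_Z$, so that these balls have disjoint closures. The sets $V_Y\times B_Z$ are the *thin sets*.

Finally, thicken the trees to thin regular neighborhoods in $\Lambda-\operatorname{int}D$, and cut these across at the ends of the segments. Each part $Y$ becomes a PL $k$-ball $\widehat Y\subset V_Y$, with $\widehat Y=Y$ if $Y$ is a piece. Two of these balls meet in a boundary $(k-1)$-ball if the parts meet, and are disjoint otherwise. Let $\Sigma$ be their union.

No $V_Y$ is contained in $\Sigma$, since $\widehat Y$ contains a point of $\partial\Sigma$. By making the thickening thin enough, we ensure that no $W_Y$ is contained in $\Sigma$ either.

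**Step IV. The layout of level $j+1$.**

There is one sheet $S'_Z$ for each part $Z$. Its pieces are the balls $\widehat Y\times t_Z$, where $Y$ runs over the parts which can be reached from $Z$ along arrows ($Z$ included) and satisfy $b(Y)\cap b(Z)\neq\emptyset$. Its top is $\widehat Z\times t_Z$.

The arcs of a star end on different sheets. With (3.3) and (3.4), this shows that these parts form a tree. So $S'_Z$ is a PL $k$-ball. It is flat because it has codimension $0$ in $\Lambda\times t_Z$. The sheets $S'_Z$ are disjoint because the points $t_Z$ are distinct.

Give $\widehat Y\times t_Z$ the box $(b(Y)\cap b(Z))\times\{S'_Z\}$. Its room is

$$
\begin{cases}
V_Y\times B_Z & \text{if } Y\ne Z,\\[2pt]
(V_Z\times B_Z)\cup(W_Z\times B) & \text{if $Y=Z$ is not a star},\\[2pt]
(V_Z\times B_Z)\cup(W_Z\times B)\cup O_\omega & \text{if } Y=Z=H_\omega .
\end{cases}
$$

*Properties (L1) and (L2).* The partition condition holds at a star by (3.3). It holds at a segment because $b$ is constant along an arc and its home. At a copy of a piece it follows from (L1) at level $j$, as does the condition on pieces without children. Property (L2) holds because each $b(Z)$ has at most $n+1$ multiple factors.

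*Property (L3).* The rooms cover $M$ because the wide and outer sets do.

Let $V\times B'$ be a thin or wide set, and pick $v\in V-\Sigma$. Let $T$ be the finite set of points $t_Z$, so that $D_{j+1}\subset\Sigma\times T$. The set
$$\big(V\times(B'-T)\big)\cup(v\times B')$$
is connected, is dense in $V\times B'$, and misses $D_{j+1}$. Hence $(V\times B')-D_{j+1}$ is connected, even when $n-k=1$. The outer sets are connected and miss $D_{j+1}$. The open sets making up a room overlap consecutively, and $D_{j+1}$ is nowhere dense. So each room remains connected when $D_{j+1}$ is removed.

Now let $\widehat Y\times t_Z$ and $\widehat Y'\times t_Z$ be disjoint pieces. The closures of their thin and wide sets lie in the disjoint sets $N(Y)$ and $N(Y')$. If one of the two rooms includes an outer set, the other room is a thin set, and the closures of outer and thin sets are disjoint. So the two closed rooms are disjoint.

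*Property (L4).* Fix $x\in M$. We must find a common element of the boxes $b(Y)\cap b(Z)$ belonging to the closed rooms which contain $x$.

*Case 1: $x$ lies in the closure of the thin set $V_Y\times B_Z$ of some room.* Then $Z$ is determined by $x$. The possible parts $Y$ meet one another and lie in a tree, so there are at most two, and if there are two then one is a child of the other. Let $Y$ be the lower one, and put $\beta=b(Y)\cap b(Z)$. The box of the other one contains $\beta$.

The point $x$ lies in no closed outer set. If it lies in $\overline W_{Z'}\times\overline B$, the box of the corresponding room is $b(Z')$, and (3.5) gives $Z'=Y$ or $Z'\to Y$. By (3.4) we have $b(Z')\supset\beta$, unless $Z'$ is a star and $Y$ is the first segment of one of its arcs.

So all the boxes in question contain $\beta$, with the possible exception of the box of this one star $Z'$. If the exception occurs, $Z$ is either $Y$ or $Z'$. Either way $\beta\cap b(Z')=b(Y)\cap b(Z')$, which is nonempty by (3.3).

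*Case 2: $x$ lies in no such closure.* Then each room in question is the top room of some $S'_Z$, and has box $b(Z)$. If $Z=H_\omega$, then $x\in\omega$. Otherwise $x\in N(Z)\subset U(P(Z))$.

For $i<j$ choose $a_i$ with $x\in F_{i,a_i}$. Then $a_i$ lies in the $i$th factor of each of these boxes, by definition for the stars and by (3.1) for the other parts.

Those parts $Z$ in question which are not stars meet one another, so their homes lie in a single sheet. Let $a_j$ be this sheet. If there are no such parts, let $a_j$ be any sheet having a piece $P$ with $x\in U(P)$. In both cases $x\in U(P)$ for some piece $P$ of $a_j$. So $a_j\in b_j(\omega)$ for every patch $\omega$ containing $x$. Thus $(a_1,\dots,a_j)$ lies in all the boxes.

*Properties (a), (b) and (c).* If $Z=H_\omega$, the entry of $S\in b_j(\omega)$ is $P(\omega,S)$. Otherwise the entry is $P(Z)$. The embedding $\varphi$ is $x\mapsto(x,t_Z)$, and the new pieces are those which come from stars and segments. Then (a) and (b) follow from (3.3) and the definition of $S'_Z$.

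The closed room of $\widehat Y\times t_Z$ lies in $\omega$ if $Y=H_\omega$, and in $N(Y)$ otherwise. So (c) follows from the choice of the patches and of the sets $N(Y)$. This proves the Refinement Lemma.

For the Addendum, use general position to make the trees of Step II miss $K$, which is possible since $n\ge4$. Then choose the sets $N(Y)$ to miss $K$. Only the closures of outer sets can now meet $K$, and outer sets belong to new tops. $\blacksquare$

## 4. Proof of the Filling Theorem

For shrinkability we use three published results. Let $\pi:M\to X$ be a cell-like map of a closed $n$-manifold onto a metric space.

* If $X$ is a countable union of $0$-dimensional sets, then $X$ is an ANR (Kozlowski; see Ancel [An]).
* If $X$ is an ANR, every map $B^2\to X$ is a uniform limit of maps $\pi g$ with $g:B^2\to M$ (see [Da1, §16]).
* If $n\ge5$ and $X$ is an ANR with the disjoint disc property, then $\pi$ is a uniform limit of homeomorphisms; equivalently, the decomposition is shrinkable (Edwards [Ed]; see also [Da1], and [DH] for $n=5$).

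The disjoint disc property means that any two maps $B^2\to X$ have arbitrarily close approximations with disjoint images.

**Step I. The decomposition.**

Cover $M$ by finitely many connected open sets whose closures have diameter $<\eta/2$. In each of them choose a tiny flat $k$-ball. Make these balls disjoint from one another and from the frontiers of all the open sets. Regard each ball as a sheet with one piece, whose room is the open set in which it was chosen. This is a layout of level $1$.

By §2 we obtain an upper semicontinuous decomposition of $M$ into $k$-cells $G(\mathcal C)$. For $c\in\mathcal C$, the set $E(c)$ lies in the closed room of $c_1$. By (2.2), all of these rooms contain the top room of the common sheet $S_J$. Hence $G(\mathcal C)$ has diameter $<\eta$. This proves the first assertion of the theorem.

Let $\pi:M\to X$ be the quotient map. The space $X$ is compact and metrizable, and $\pi$ is cell-like.

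**Step II. Two properties of the quotient.**

*The space $X$ is an ANR.* Define $q:\Theta\to X$ by $q(c)=\pi(E(c))$. This surjection has closed graph, so it is continuous, and it is finite-to-one by (2.4).

Given disjoint clopen sets $C_1,\dots,C_m\subset\Theta$, consider the points of $X$ which have exactly $m$ preimages, one in each $C_i$. Over this set the closed map $q|C_1$ is a bijection, so the set is homeomorphic to a subset of $C_1$. Countably many such sets cover $X$. By the first result quoted above, $X$ is an ANR.

*For a sheet $S$, let $R(S)$ be the union of its rooms. Then*

$$\max_{S\in\mathcal S_j}\operatorname{diam}\pi(R(S))\longrightarrow0\qquad(j\to\infty). \tag{4.1}$$

To see this, suppose that $x_j$ and $y_j$ lie in rooms of one sheet of level $j$, and that $x_j\to x$ and $y_j\to y$ along a subsequence. Choose an address in the box of each of the two rooms. Both addresses lie in the box of the top, so they differ in at most $n+1$ places. Along a further subsequence they converge coordinatewise to equivalent threads $c$ and $c'$. By (2.2), $x\in E(c)$ and $y\in E(c')$. So $\pi(x)=\pi(y)$, and (4.1) follows by compactness.

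**Step III. The disjoint disc property.**

Suppose $n\ge5$. By general position there is a sequence of pairs $(g_j,g_j')$ of PL maps $B^2\to M$, each pair having disjoint images, such that every tail of the sequence is dense in the space of pairs of maps. We attend to the $j$th pair when refining the layout of level $j$.

Choose disjoint PL $n$-balls, one for each $S\in\mathcal S_j$, with $S$ in the interior of the ball and the ball in $R(S)$. In the interior of each, find a small ball missing the two disc images, and expand it until it covers $S$. This gives a PL homeomorphism $h_j$ of $M$, supported in the chosen balls, such that the disjoint polyhedra
$$K_j=h_jg_j(B^2),\qquad K_j'=h_jg_j'(B^2)$$
miss $D_j$. Take $\epsilon_j<\frac12d(K_j,K_j')$, and apply the Addendum to $K_j\cup K_j'$.

We claim that no element of the resulting decomposition meets both $K_j$ and $K_j'$. Suppose that $x\in E(c)\cap K_j$ and $x'\in E(c')\cap K_j'$, where $c$ and $c'$ are equivalent. Choose sequences $(Q_l)$ and $(Q_l')$ for these points as in (2.3). By the Addendum, $Q_{j+1}$ and $Q'_{j+1}$ are tops, and their closed rooms have diameter $<\epsilon_j$.

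Take $l>j+1$ with $c_l=c_l'$, and let $T$ be the top of this sheet. Projection preserves order. So along $c$, the piece $T$ projects to a piece of level $j+1$ at or above $Q_{j+1}$, and this can only be $Q_{j+1}$ itself. Along $c'$ it likewise projects to $Q'_{j+1}$. By (2.2),
$$R(T)\subset R(Q_{j+1})\cap R(Q'_{j+1}).$$
Hence $d(x,x')<2\epsilon_j$, a contradiction.

So $\pi h_jg_j$ and $\pi h_jg_j'$ have disjoint images. By (4.1), $\pi h_j\to\pi$ uniformly. By approximate lifting, any two maps $B^2\to X$ are arbitrarily close to $\pi g_j$ and $\pi g_j'$ for arbitrarily large $j$. Therefore $X$ has the disjoint disc property, and Edwards' theorem shows that the decomposition is shrinkable.

Since the elements have diameter $<\eta$, there is a $\delta>0$ such that $d(x,y)<\eta$ whenever $\pi(x)$ and $\pi(y)$ are within $\delta$. Let $h:M\to X$ be a homeomorphism within $\delta$ of $\pi$, and put $f=h^{-1}\pi$. The point-inverses of $f$ are the $k$-cells $G(\mathcal C)$. If $y=f(x)$, then $\pi(x)=h(y)$ is within $\delta$ of $\pi(y)$, so $d(x,y)<\eta$. $\blacksquare$

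***Proof of the Corollary.*** Suppose $2\le k\le n-1$. Apply the theorem to the flat torus $\mathbb R^n/\mathbb Z^n$ with $\eta=1/10$. The elements lift homeomorphically to $\mathbb R^n$, and their lifts form an upper semicontinuous decomposition. If $n\ge5$, the map $f$ lifts to a map of $\mathbb R^n$ which moves points less than $\eta$. This lift is proper, and its point-inverses are the lifted cells.

Conversely, $k=1$ is excluded by Jones' theorem [Jo1] that every closed map of $\mathbb R^n$ onto a space has a point-inverse which is not an arc. Invariance of domain excludes $k>n$. If $k=n$, each element has interior, so there are only countably many elements. A line segment joining two of them would then be a nontrivial countable union of disjoint closed sets, contrary to Sierpiński's theorem. $\blacksquare$
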